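\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{tikz}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{A calculable inverse seesaw model from a non-invertible selection rule:\\ four loops are necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Non-invertible selection rules can forbid the Majorana masses of the inverse seesaw at tree level and induce them at one loop. In the existing models, however, these masses diverge once every allowed coupling is included. We ask when the most general Lagrangian allowed by such a rule needs no forbidden counterterm by power counting. For any commutative fusion rule, with massive gauge-singlet new fields and a Higgs doublet neutral under the rule, we prove that the forbidden masses must then vanish through three loops. We construct a model that attains this bound, using the three-element $Z_3$ gauging of $Z_7$ and an Abelian dark symmetry. Its Majorana masses arise at four loops and are finite to all orders. Analytic bounds on the four-loop integral show that couplings of order one at a single multi-TeV scale give the required keV masses. The oscillation data are reproduced in both normal and inverted hierarchies.
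\end{abstract}
\maketitle

\section{Introduction}

The inverse seesaw (ISS) brings the origin of neutrino masses down to the TeV scale~\cite{MV,WW}. It adds singlet fermions $N_R$ and $N_L$ to the standard model (SM). In the basis $[\nu_L,N_R^C,N_L]^T$, the neutral mass matrix is
\begin{align}
\begin{pmatrix}
0 & m_{D_R}^T & m_{D_L}^T\\
m_{D_R} & m_R & M_D\\
m_{D_L} & M_D^T & m_L
\end{pmatrix}.
\end{align}
The mechanism relies on the ordering
\begin{align}
m_{D_L}\ll m_L,m_R\ll m_{D_R}\ll M_D . \label{eq:order}
\end{align}
For negligible $m_{D_L}$, the active neutrino masses are
\begin{align}
m_\nu\simeq F^T m_L F,\qquad F\equiv M_D^{-1}m_{D_R}. \label{eq:iss}
\end{align}
With the non-unitarity limit $|F|\lesssim4.9\times10^{-3}$ adopted in ref.~\cite{JO}, one needs $m_L\gtrsim2$ keV. A theory of the ISS should explain why $m_L$ lies so far below $M_D$.

A radiative origin is one explanation. For example, refs.~\cite{Ma,Guo,Mandal,Abada} generate the Majorana masses at one, two or three loops, starting from an ordinary symmetry that is broken spontaneously or by chosen soft terms. Non-invertible selection rules offer another route, because they hold at tree level and are violated by loops~\cite{KTZ,Heckman}. Jangid and Okada~\cite{JO} used this property to induce $m_{L,R}$ at one loop from the $Z_3$ Tambara--Yamagami (TY) rule. Their model is our starting point.

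Their finite result, however, requires dropping couplings that the rule allows, as we show in Sec.~\ref{sec:why}. In the later ISS model of Okada and Otsuka~\cite{OO}, the Majorana mass depends explicitly on a cutoff. Cutoffs also appear in related models~\cite{NOS,OW}, and ref.~\cite{OW} identifies their arbitrariness as an obstacle. A divergent mass needs a counterterm, so it is a free parameter that must be fixed by a renormalization condition~\cite{SX}. The problem does not arise for a directly generated dimension-five Weinberg operator~\cite{KOO}, but $m_L$ multiplies an operator of dimension three. General studies have developed spurion analyses~\cite{SXZ,Xu}, identified the symmetry that survives at all orders~\cite{KTZ,Dong26}, and shown the one-loop stability of hierarchical Yukawa textures~\cite{DKM}. To our knowledge, they do not determine when a forbidden mass is both nonzero and finite.

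In this paper, we answer this question for singlet extensions of the SM. We use the classic criterion of calculability~\cite{W72,GP}. We call a model \emph{complete} if it contains every operator of dimension at most four that the rule allows. In the electroweak symmetric phase, a one-particle-irreducible (1PI) diagram with $E_f$ fermion legs and $E_b$ boson legs has superficial degree of divergence
\begin{align}
\omega=4-\tfrac32E_f-E_b-s . \label{eq:omega}
\end{align}
Here $s$ is the number of cubic scalar vertices plus the number of chirality-flipping fermion propagators. We call a model \emph{closed} if the external legs of every 1PI diagram with $\omega\ge0$ are allowed by the rule. In a complete and closed model, all forbidden amplitudes are finite once the allowed parameters are renormalized~\cite{BPHZ}. Our results are as follows.
\begin{enumerate}
\item In a complete and closed model with massive singlets and a Higgs doublet neutral under the rule, forbidden fermion masses vanish through three loops. This holds for every commutative fusion rule (Theorem 1).
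\item There is a complete and closed model in which $m_L$ is generated at exactly four loops (Theorem 2). Its non-invertible factor has three elements, the smallest possible number.
\item In this model the keV scale follows from the loop factor, with no small coupling or mass splitting in the loop.
\end{enumerate}

Section~\ref{sec:model} presents the model and proves both theorems. Section~\ref{sec:num} bounds the loop integral and gives a benchmark. Section~\ref{sec:sum} summarizes the results and their limitations.

\section{Model setup}
\label{sec:model}

A fusion rule assigns to each field a label $x$, and to its conjugate the label $x^*$. The labels are basis elements of a commutative and associative algebra with non-negative structure constants. The identity $\I$ appears in $x\otimes y$ if and only if $y=x^*$. An operator is allowed if the product of its labels contains $\I$. These properties give the gluing rule~\cite{KTZ}: for any products of labels $P$ and $P'$,
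\begin{align}
\I\in P\otimes z\quad\text{and}\quad \I\in z^*\otimes P'
\quad\Longrightarrow\quad \I\in P\otimes P' . \label{eq:glue}
\end{align}
Indeed, the assumptions say that $z^*\in P$ and $z\in P'$.

We use the $Z_3$ gauging of $Z_7$, constructed in ref.~\cite{Dong25}. Its elements are the classes $\I=\{0\}$, $c=\{1,2,4\}$ and $c^*=\{3,5,6\}$. Adding representatives modulo 7, and omitting multiplicities, gives
\begin{align}
c\otimes c=c^*\otimes c^*=c\oplus c^*,\qquad c\otimes c^*=\I\oplus c\oplus c^* . \label{eq:fusion}
\end{align}

\subsection{Neutral fermions}
\label{sec:fermions}

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c||c|c|c|c|}\hline\hline
 & ~$L_L$~ & ~$e_R$~ & $N_{L,R}$ & $\psi_{L,R}$ & $\chi_{L,R}$ & ~$X_R$~ & ~$H$~ & ~$S_1$~ & ~$S_2$~ & ~$S_3$~\\\hline\hline
$SU(2)_L$ & $\bm2$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm1$ & $\bm2$ & $\bm1$ & $\bm1$ & $\bm1$\\\hline
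$U(1)_Y$ & $-\frac12$ & $-1$ & $0$ & $0$ & $0$ & $0$ & $\frac12$ & $0$ & $0$ & $0$\\\hline
Class & $c$ & $c$ & $c$ & $\I$ & $c^*$ & $\I$ & $\I$ & $c$ & $c$ & $c^*$\\\hline
$U(1)_D$ & $0$ & $0$ & $0$ & $-1$ & $-2$ & $0$ & $0$ & $1$ & $1$ & $-2$\\\hline
$Z_2$ & $+$ & $+$ & $+$ & $+$ & $-$ & $-$ & $+$ & $+$ & $-$ & $+$\\\hline\hline
$\mathsf L$ & $1$ & $1$ & $1$ & $0$ & $-1$ & $0$ & $0$ & $1$ & $1$ & $-1$\\\hline
\end{tabular}
\caption{Field content. Quarks and gauge bosons have class $\I$ and no dark charge. The lepton number $\mathsf L$ in the last row is not imposed.}
\label{tab:fields}
\end{table}

Besides three families of $N_{L,R}$, the model has two families each of Dirac singlets $\psi$ and $\chi$ and of Majorana singlets $X_R$. It also has three inert complex singlet scalars $S_{1,2,3}$. Table~\ref{tab:fields} gives their classes and their charges under a dark symmetry $U(1)_D\times Z_2$. The leptons and $N_{L,R}$ carry no dark charge, so only Eq.~(\ref{eq:fusion}) forbids $m_L$, $m_R$ and $m_{D_L}$.\footnote{No operator of dimension at most four has a $U(1)_D$ charge above 8 in magnitude. One may therefore replace $U(1)_D$ by $Z_9$ without changing the Lagrangian. The full rule is then a single finite algebra, a $Z_3$ gauging of $Z_{126}\cong Z_7\times Z_9\times Z_2$.}

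We now list all renormalizable terms. Up to conjugation and the choice of chiralities, the dark symmetry permits six Yukawa structures involving $S_i$:
\begin{align}
&S_1\overline N\psi,\qquad S_2\overline\psi\chi,\qquad S_3^*X\chi, \label{eq:yes}\\
&S_1N\psi,\qquad S_2X\psi,\qquad S_3^*\psi\psi . \label{eq:no}
\end{align}
Each term in Eq.~(\ref{eq:yes}) has the product $c\otimes c^*$ and is allowed. The terms in Eq.~(\ref{eq:no}) have the products $c\otimes c$, $c$ and $c$, and are forbidden. The dark-neutral singlet bilinears are $\overline NN$, $\overline\psi\psi$, $\overline\chi\chi$, $XX$ and $NN$, of which only the last is forbidden. The complete set of leptonic mass and Yukawa terms is therefore
\begin{align}
-\mathcal L={}&y_e\overline{L_L}He_R+y_{D_R}\overline{N_R}\tilde H^\dagger L_L+M_D\overline{N_R}N_L\nonumber\\
&+M_\psi\overline{\psi_R}\psi_L+M_\chi\overline{\chi_R}\chi_L+\tfrac12M_X\overline{X_R}X_R^C
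+S_1^*\big(f\,\overline{\psi_R}N_L+f'\,\overline{\psi_L}N_R\big)\nonumber\\
&+S_2^*\big(g\,\overline{\chi_R}\psi_L+g'\,\overline{\chi_L}\psi_R\big)
+S_3^*\big(h\,\overline{X_R}\chi_L+h'\,\overline{X_R^C}\chi_R\big)+{\rm h.c.}, \label{eq:lag}
\end{align}
where $\tilde H=i\sigma_2H^*$. We take $M_{\psi,\chi,X}$ diagonal and positive.

A scalar monomial with net powers $(n_1,n_2,n_3)$ of $S_{1,2,3}$ is dark neutral if $n_1+n_2=2n_3$ and $n_2$ is even. Up to degree four, the nonzero solutions are $\pm(2,0,1)$, $\pm(0,2,1)$ and $\pm(2,-2,0)$. Equation~(\ref{eq:fusion}) allows all of them. Thus
\begin{align}
V=V_0+\Big[\frac{A_1}2S_1^2S_3+\frac{A_2}2S_2^2S_3+\frac{\lambda'}4(S_1^*S_2)^2+{\rm h.c.}\Big], \label{eq:pot}
\end{align}
where $V_0$ is a general quadratic polynomial in $|H|^2$ and the $|S_i|^2$.

\emph{Every term conserves $\mathsf L$ except $A_1$ and $A_2$, which violate it by one unit.} These two terms are allowed through the non-invertible channel $c\in c\otimes c$. Softly broken lepton number is thus a consequence of the selection rule.

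Next we find the leading diagrams for $m_L$. A connected diagram with $\ell$ loops, $E$ external legs, $V_3$ three-point vertices and $V_4$ four-point vertices satisfies
\begin{align}
W\equiv V_3+2V_4=2\ell-2+E . \label{eq:euler}
\end{align}
Consider a common phase rotation of each of the sets
\begin{align}
\{L_L,e_R,N\},\qquad\{L_L,e_R,N,\psi\},\qquad\{L_L,e_R,N,\psi,\chi\}.
\end{align}
These rotations are broken, by one unit, only by $f^{(\prime)}$, $g^{(\prime)}$ and $h^{(\prime)}$, respectively. An amplitude with $|\Delta\mathsf L|=2$ and no external dark fields therefore contains at least
\begin{align}
\text{two vertices each of the types } f^{(\prime)},\ g^{(\prime)},\ h^{(\prime)}\ \text{and}\ A_{1,2}. \label{eq:eight}
\end{align}
For $E=2$ this gives $W\ge8$, so $\ell\ge4$.

At $\ell=4$ there are no further vertices, and the fermion line must run through $N,\psi,\chi,X,\chi,\psi,N$. The two $S_1$ lines end on $A_1$ and the two $S_2$ lines end on $A_2$. The $S_3$ lines can be attached in two ways, which give Fig.~\ref{fig:mass} and its mirror image. Hence
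\begin{align}
m_L=f^TKf, \label{eq:K}
\end{align}
where the symmetric $2\times2$ matrix $K$ is independent of $f$ and $f'$. The same graphs with $f'$ at both ends give $m_R$.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[x=1.5cm,y=1cm]
\draw[thick] (0,0)--(7,0);
\foreach \x in {1,...,6} \fill (\x,0) circle (2pt);
\node[left] at (0,0) {$N_L$}; \node[right] at (7,0) {$N_L$};
\node[below] at (1.5,0) {$\psi$}; \node[above] at (2.5,0) {$\chi$};
\node[above] at (3.55,0) {$X$}; \node[above] at (4.5,0) {$\chi$};
\node[below] at (5.5,0) {$\psi$};
\coordinate (a) at (3.5,2.3); \coordinate (b) at (3.5,-1.9);
\fill (a) circle (2pt); \fill (b) circle (2pt);
\node[above] at (a) {$A_1$}; \node[below] at (b) {$A_2$};
\draw[dashed] (1,0)--node[above left]{$S_1$}(a);
\draw[dashed] (6,0)--node[above right]{$S_1$}(a);
\draw[dashed] (3,0)--node[right]{$S_3$}(a);
\draw[dashed] (2,0)--node[below left]{$S_2$}(b);
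\draw[dashed] (5,0)--node[below right]{$S_2$}(b);
\draw[dashed] (4,0)--node[left]{$S_3$}(b);
\end{tikzpicture}
\end{center}
\caption{Four-loop diagram for $m_L$. In the second diagram, the two $S_3$ lines exchange their endpoints on the fermion line.}
\label{fig:mass}
\end{figure}

We evaluate $K$ at zero external momentum for $g'=h'=0$. Each fermion line then supplies the Euclidean factor $M_a\Delta_a(k)$, where $\Delta_a(k)=1/(k^2+M_a^2)$. Integrating out the five fermions gives the sign $(-1)^5$. The factors $1/2$ in Eq.~(\ref{eq:pot}) cancel against the contractions of identical scalars. We obtain
\begin{align}
K&=-\frac{A_1A_2}{(4\pi)^8}\,(J+J^T), \label{eq:KJ}\\
J_{\alpha\alpha'}&=\sum_{\beta,\gamma,\beta'}M_{\psi_\alpha}g_{\beta\alpha}M_{\chi_\beta}h_{\gamma\beta}M_{X_\gamma}h_{\gamma\beta'}M_{\chi_{\beta'}}g_{\beta'\alpha'}M_{\psi_{\alpha'}}\,I_{\alpha\beta\gamma\beta'\alpha'},\\
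I_{\alpha\beta\gamma\beta'\alpha'}&=\int\prod_{i=1}^4\frac{d^4k_i}{\pi^2}\,
\Delta_{\psi_\alpha}(k_1)\Delta_{\chi_\beta}(k_2)\Delta_{X_\gamma}(k_2+k_4-k_1)\Delta_{\chi_{\beta'}}(k_3)\Delta_{\psi_{\alpha'}}(k_4)\nonumber\\
&\qquad\times\Delta_{S_1}(k_1)\Delta_{S_1}(k_4)\Delta_{S_2}(k_1-k_2)\Delta_{S_2}(k_3-k_4)\nonumber\\
&\qquad\times\Delta_{S_3}(k_1-k_4)\Delta_{S_3}(k_1-k_2+k_3-k_4). \label{eq:I}
\end{align}
The integrand is positive. Terms with $g'$ or $h'$ carry different monomials in the couplings, so they cannot cancel Eq.~(\ref{eq:KJ}) identically. Thus $m_L\neq0$ at four loops for generic parameters. The choice $g'=h'=0$ only simplifies the formula: Sec.~\ref{sec:stability} proves finiteness for all couplings.

\subsection{Why this selection rule, and why four loops?}
\label{sec:why}

An Abelian symmetry cannot replace Eq.~(\ref{eq:fusion}). Invariance of Eqs.~(\ref{eq:lag}) and (\ref{eq:pot}) would require charges with
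\begin{align}
q_N=q_{S_1}+q_{S_2}+q_{S_3}+q_X,\qquad 2q_X=2q_{S_1}+q_{S_3}=2q_{S_2}+q_{S_3}=0 .
\end{align}
These imply $2q_N=0$, which permits a bare $m_L$. Moreover, a rule that forbids $N_LN_L$ must contain a label $x\ne x^*$, and so at least the three elements $\I$, $x$ and $x^*$. Equation~(\ref{eq:fusion}) has this minimal size, while the $Z_3$-TY rule has four elements.

To see why one loop fails, consider the model of ref.~\cite{JO}. It has the couplings $f_L\overline{X_R}N_LS+f_R\overline{N_R}X_R^CS$, where $X_R$ and $S$ carry the self-conjugate TY label. Since $S^*$ has the same label as $S$, the rule equally allows
\begin{align}
\tilde f_L\overline{X_R}N_LS^*+\tilde f_R\overline{N_R}X_R^CS^* .
\end{align}
For singlet Weyl fermions $\xi_i$ and real scalars $\phi_a$ with $-\mathcal L=\frac12(m+Y^a\phi_a)_{ij}\xi_i\xi_j+{\rm h.c.}$, the one-loop running is~\cite{RGE}
\begin{align}
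(4\pi)^2\frac{dm}{d\ln\mu}=\tfrac12\big(Y^aY^{a\dagger}m+mY^{a\dagger}Y^a\big)+2Y^am^\dagger Y^a .
\end{align}
We normalize $M_X$ as in Eq.~(\ref{eq:lag}). At the point where the forbidden parameters vanish, this gives
\begin{align}
(4\pi)^2\frac{dm_L}{d\ln\mu}=2\big(f_L^TM_X\tilde f_L+\tilde f_L^TM_Xf_L\big)+\tfrac12\big(M_D^TZ+Z^TM_D\big), \label{eq:rge}
\end{align}
with $Z=f_R^*f_L+\tilde f_R^*\tilde f_L$. The first term makes $m_\nu$ depend on a forbidden counterterm. The second comes from divergent kinetic mixing between $N_L$ and $N_R^C$. That mixing drops out of $m_\nu$ at this order, but it too is forbidden by the rule, and it persists for $\tilde f_{L,R}=0$.

No other choice of fusion rule or of massive singlets repairs this below four loops.

\medskip\noindent
\textbf{Theorem 1.} \emph{Extend the SM by any gauge-singlet scalars and left-handed Weyl fermions, labeled by any commutative fusion rule. Assume that:}
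\begin{itemize}
\item[(a)] \emph{$H$, the gauge bosons and every scalar with a tree-level vacuum expectation value have label $\I$;}
\item[(b)] \emph{whenever a singlet fermion has label $x$, some singlet fermion has label $x^*$;}
\item[(c)] \emph{the model is complete and closed.}
\end{itemize}
\emph{Then a forbidden amplitude with two fermion legs and any number of Higgs legs has no diagram with fewer than four loops.}
\medskip

Assumption (b) holds whenever all singlet fermions have tree-level masses. Ordinary Abelian charges are counted as part of the label. The theorem covers $m_L$, $m_R$, $m_{D_L}$ and $m_\nu$ whenever the rule forbids them.

\medskip\noindent
\emph{Proof.} A \emph{skeleton} is a connected graph of fermion and scalar lines, each carrying the label of a singlet field of that spin or of its conjugate. Chiralities are not specified. Its vertices are allowed by the rule, and are of Yukawa ($Y$), cubic scalar ($T$) or quartic scalar ($Q$) type. An allowed two-point vertex preserves the label along a line, so we always drop it. We call a skeleton \emph{violating} if it has one or two external legs and their product does not contain $\I$.

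\emph{Step 1: from diagrams to skeletons.} Take a diagram for the amplitude, not necessarily 1PI. Erase all Higgs, gauge and ghost lines, and all scalar lines with label $\I$. Every vertex remains allowed.

A SM fermion couples only to gauge bosons and to $H$, so all its vertices have become two-point vertices. Each stretch of fermion line ending on a surviving vertex therefore has a single label, which is that of a singlet. The component containing the open fermion line is a violating skeleton with no more loops than the diagram.

It remains to exclude violating skeletons with $\ell\le3$. Suppose that one exists. Choose one, $G$, with the fewest loops and, among those, the fewest vertices.

\emph{Step 2: from skeletons to diagrams.} By (b) and completeness, each $Y$ vertex exists in both chiral forms, $\xi\xi\phi$ and $\xi^\dagger\xi^\dagger\phi$, with the same incoming labels. Alternate the two forms along every fermion line. No chirality flip is then needed, except for one in each closed fermion loop of odd length. Any skeleton with $t$ vertices of type $T$ is thus realized by a diagram with
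\begin{align}
s=t+(\text{number of odd fermion loops}). \label{eq:s}
\end{align}
We define $\omega$ for a skeleton by Eqs.~(\ref{eq:omega}) and (\ref{eq:s}). Since the model is closed, every 1PI skeleton with $\omega\ge0$ has allowed external labels.

\emph{Step 3: $G$ is 1PI.} Suppose that cutting one line splits $G$. If each part contains one external leg of $G$, both parts are non-violating by minimality. Equation~(\ref{eq:glue}) then makes $G$ non-violating. Otherwise one part is a tadpole, whose leg has label $\I$ by minimality. Erasing that part gives a smaller violating skeleton. Both cases are contradictions.

It follows that $\omega(G)<0$. Hence $s\ge2$ if the legs of $G$ are fermions, and $s\ge3$ if they are scalars.

\emph{Step 4: local restrictions.} No line joins two distinct $T$ vertices. By Eq.~(\ref{eq:glue}), they could be merged into one allowed $Q$ vertex, which lowers the vertex count at fixed $\ell$.

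Also, $G$ contains no one-loop 1PI subgraph with $\omega\ge0$. By Step 2, such a subgraph could be shrunk to an allowed vertex, which lowers $\ell$. This excludes
\begin{itemize}
\item a scalar line from a vertex to itself;
\item two lines joining the same $T$ and $Q$ vertices, for which $E_b=3$ and $s=1$;
\item a closed fermion loop with at most four vertices.
\end{itemize}

\emph{Step 5: counting.} Let $G$ have $n_Y$, $t$ and $q$ vertices of types $Y$, $T$ and $Q$. Equation~(\ref{eq:euler}) with $\ell\le3$ and $E\le2$ gives
\begin{align}
W=n_Y+t+2q\le6 . \label{eq:six}
\end{align}
A closed fermion loop would use at least five vertices. If the legs of $G$ are fermions, the open line needs two more, because $G$ is 1PI. If they are scalars, $s\ge3$ also needs two more. Both cases contradict Eq.~(\ref{eq:six}). So there is no closed fermion loop, $s=t$, and $q\le2$.

By Step 4, each of the $3t$ legs of the $T$ vertices is external or ends on a $Y$ or $Q$ vertex. Each $Y$ accepts at most one of them, and each $Q$ accepts at most one from each $T$. Therefore $3t\le n_Y+tq+E_b$, or
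\begin{align}
W\ge t(4-q)+2q-E_b .
\end{align}
For fermion legs, $t\ge2$ and $E_b=0$ give $W\ge8$. For scalar legs, $t\ge3$ and $E_b\le2$ give $W\ge10-q\ge8$. Both contradict Eq.~(\ref{eq:six}). \hfill$\square$

\medskip
The proof explains the shape of Fig.~\ref{fig:mass}. A fusion rule does not see chirality, so finiteness must come from two cubic scalar vertices. These cannot be adjacent, since the rule would then allow a quartic vertex in their place. Attaching their six legs to the fermion line gives four loops.

\subsection{Dark matter candidates}

The symmetry $U(1)_D\times Z_2$ is exact at every loop order. If $S_1$ and $S_2$ are the lightest dark states, both are stable. They can annihilate through the Higgs portal terms in $V_0$. In addition, $S_1$ can annihilate into lighter $N$ pairs through $f$ and $f'$, and $S_2$ converts into $S_1$ through quartic couplings. The portal couplings, the quartics and $f'$ do not appear as vertices in Eq.~(\ref{eq:K}), so they are not fixed by neutrino data. We do not compute the relic density here.

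\subsection{Active neutrinos}

At four loops, a diagram for the Weinberg operator $L_LL_LHH$ has $W=10$. After the eight vertices of Eq.~(\ref{eq:eight}), only two three-point vertices remain to carry the four external legs. Both must be $y_{D_R}$. The diagram is therefore tree-level $N$ exchange with one four-loop self-energy insertion. At zero momentum, each tree-level propagator turns $N_R$ into $N_L$, so only $m_L$ contributes. To leading order in the electroweak scale,
\begin{align}
m_\nu=(fF)^TK\,(fF). \label{eq:mnu}
\end{align}

Since $K$ is a $2\times2$ matrix, one neutrino is massless at this order. Conversely, any spectrum with one massless neutrino can be obtained, with any mixing matrix $U$. In the basis of diagonal charged leptons, write $U^Tm_\nu U={\rm diag}[D_1,D_2,D_3]$. Let $R$ be the $2\times3$ matrix obtained from ${\rm diag}[\sqrt{D_i}]$ by deleting its zero row. Factorize $K=B^TB$. For invertible $K$ and $F$, the Casas--Ibarra method~\cite{CI} solves Eq.~(\ref{eq:mnu}) by
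\begin{align}
f=B^{-1}O\,R\,U^\dagger F^{-1}, \label{eq:ci}
\end{align}
where $O$ is any $2\times2$ matrix with $O^TO=1$.

\subsection{Stability of the mass hierarchy at all orders}
\label{sec:stability}

\noindent
\textbf{Theorem 2.} \emph{The model of Table~\ref{tab:fields} is complete and closed for all values of its parameters. In particular, $m_L$, $m_R$ and $m_{D_L}$ need no counterterm at any order. For generic parameters, $m_L$ first appears at four loops.}

\medskip\noindent
\emph{Proof.} Completeness and the last statement were shown in Sec.~\ref{sec:fermions}. Closure follows from Symanzik's power counting for soft breaking~\cite{Sym}. Take a 1PI diagram with $\omega\ge0$. Let its external legs have total lepton number $\Delta\mathsf L$ and total dimension $d=\frac32E_f+E_b$.

If $\Delta\mathsf L=0$, Table~\ref{tab:fields} shows that the legs contain equally many labels $c$ and $c^*$. They are therefore allowed.

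If $\Delta\mathsf L\ne0$, the diagram contains at least $|\Delta\mathsf L|$ vertices $A_{1,2}$. Equation~(\ref{eq:omega}) then requires
\begin{align}
d+|\Delta\mathsf L|\le4 . \label{eq:soft}
\end{align}
The legs must also be gauge invariant and dark neutral. By the enumeration in Sec.~\ref{sec:fermions}, the only such sets with $d\le3$ and $\Delta\mathsf L\neq0$ are $S_1^2S_3$, $S_2^2S_3$, $NN$ and their conjugates. The first two are allowed. The set $NN$, which includes the kinetic mixing, has $d+|\Delta\mathsf L|=5$ and fails Eq.~(\ref{eq:soft}). \hfill$\square$

\medskip
The form of Eqs.~(\ref{eq:lag}) and (\ref{eq:pot}) is thus preserved by the renormalization group, in contrast to Eq.~(\ref{eq:rge}). This protection cannot be read from the algebra alone. Every class occurs in $c\otimes c^*$, so the general loop counting of ref.~\cite{KTZ} would already permit $m_L$ at one loop.

It remains to determine $m_{D_L}$. A four-loop diagram with legs $L_LHN_L$ has $W=9$. By Eq.~(\ref{eq:eight}), a single vertex carries both $L_L$ and $H$, so the diagram is reducible. The 1PI vertex therefore has at least five loops.

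At four loops, $m_{D_L}$ arises only when the finite kinetic mixing between $N_L$ and $N_R^C$ is removed. This field redefinition does not change Eq.~(\ref{eq:mnu}). For couplings of order one and a common dark scale $M\sim A_{1,2}\gtrsim M_D$, dimensional analysis gives
\begin{align}
m_{L,R}\sim\frac{M}{(4\pi)^8},\qquad m_{D_L}\sim\frac{m_{D_R}}{(4\pi)^8}\sim\frac{m_{D_R}}{M}\,m_L .
\end{align}
For TeV-scale $M$ and GeV-scale $m_{D_R}$, these are the first two inequalities of Eq.~(\ref{eq:order}).

\section{Numerical results}
\label{sec:num}

We now show that four loops leave $m_L$ large enough. All numbers below follow from analytic bounds and from Eq.~(\ref{eq:ci}). No scan or numerical integration is used.

\subsection{Bounds on the loop function}

We give all dark fields a common mass $M$. We take $g$ and $h$ to be real multiples of the unit matrix, with $g'=h'=0$ and $A_{1,2}>0$. Then
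\begin{align}
K=-\kappa\,\bm 1,\qquad\kappa=\frac{2g^2h^2A_1A_2}{(4\pi)^8M}\,\hat I ,
\end{align}
where $\hat I$ is the integral in Eq.~(\ref{eq:I}) with unit masses.

For a lower bound, introduce Feynman parameters $x_e$ for the eleven propagators:
\begin{align}
\hat I=\Gamma(3)\int d^{11}x\,\frac{\delta(1-\sum_ex_e)}{\mathcal U(x)^2}=\frac2{10!}\,\langle\mathcal U^{-2}\rangle .
\end{align}
The brackets denote the uniform average over the simplex. The first Symanzik polynomial $\mathcal U$ is the determinant of the quadratic form $\sum_ex_ep_e^2$ in $k_1,\dots,k_4$, where $p_e$ are the line momenta. It is a sum of products of four distinct $x_e$, with one product for each spanning tree. Each product has average $10!/14!=1/24024$. The number of products is
\begin{align}
\mathcal U(1,\dots,1)=\det\begin{pmatrix}6&-3&1&-3\\-3&4&-1&2\\1&-1&3&-2\\-3&2&-2&6\end{pmatrix}=151 .
\end{align}
Jensen's inequality $\langle\mathcal U^{-2}\rangle\ge\langle\mathcal U\rangle^{-2}$ now gives
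\begin{align}
\hat I\ge\frac2{10!}\Big(\frac{24024}{151}\Big)^2>0.01395 .
\end{align}

For an upper bound, let $\Delta(k)=1/(k^2+1)$ and $a=x(1-x)$, and define
\begin{align}
b(p^2)=\int\frac{d^4k}{\pi^2}\Delta(k)^2\Delta(k-p)=\frac12\int_0^1\frac{dx}{1+ap^2}\le\frac12 .
\end{align}
Consider the $k_2,k_3$ integral of the six propagators that depend on these momenta. It is the Fourier transform of a positive function, because position-space propagators are positive. It is therefore largest at $k_1=k_4=0$, where it equals $\int(d^4k/\pi^2)\,\Delta(k)^3\,b(k^2)\le1/4$. The other five propagators give
\begin{align}
\int_0^\infty\frac{u\,b(u)\,du}{(1+u)^2}\le\int_0^\infty\frac{b(u)\,du}{1+u}
=\frac12\int_0^1dx\,\frac{\ln(1/a)}{1-a}\le\frac43 ,
\end{align}
where we used $a\le1/4$ and $\int_0^1dx\,\ln(1/a)=2$. Thus $\hat I\le1/3$. The two bounds yield
\begin{align}
44.8\ {\rm eV}\ \le\ \kappa\,\Big(\frac{g^2h^2A_1A_2}{M\times1\,{\rm TeV}}\Big)^{-1}\ \le\ 1.08\ {\rm keV}. \label{eq:bounds}
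\end{align}

\subsection{Benchmark values}

We choose
\begin{align}
M=6\ {\rm TeV},\quad A_1=A_2=3M,\quad g=h=1,\quad F=\epsilon\,\bm1,\quad\epsilon=4.9\times10^{-3}. \label{eq:bp}
\end{align}
For $M_D=1$ TeV, this corresponds to $y_{D_R}\simeq0.03$.

The inert vacuum is stable at tree level with moderate quartic couplings. To see this, set $\lambda'$ and the portal couplings to zero, and take the dark part of $V_0$ to be $M^2r^2+\lambda r^4$, with $r^2=\sum_i|S_i|^2$. The cubic terms are at least
\begin{align}
-A_1(r^2-|S_3|^2)|S_3|\ \ge\ -\frac{2A_1r^3}{3\sqrt3}.
\end{align}
Hence $S_i=0$ is the global minimum if $A_1^2<27\lambda M^2$, that is, if $\lambda>1/3$.

At this point Eq.~(\ref{eq:bounds}) gives
\begin{align}
2.4\ {\rm keV}<\kappa<59\ {\rm keV},\qquad 57\ {\rm meV}<\epsilon^2\kappa<1.42\ {\rm eV}.
\end{align}
Equation~(\ref{eq:ci}) with $O=1$ is solved by
\begin{align}
f=\frac{i\,R\,U^\dagger}{\epsilon\sqrt\kappa},
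\end{align}
whose singular values are $\sqrt{D_i/(\epsilon^2\kappa)}$. The heaviest neutrino mass is 50 meV, so the largest singular value lies between $0.18$ and $0.94$. The measured splittings are therefore reproduced, for any mixing angles and phases, with every $|f_{\alpha a}|<1$. This holds in both the normal hierarchy (NH) and the inverted hierarchy (IH).

\begin{table}[t]
\begin{tabular}{|c|c|c|}\hline
 & NH & IH\\\hline
$[D_1,D_2,D_3]$ & ~$[0,\ 8.7,\ 50]$ meV~ & ~$[49,\ 50,\ 0]$ meV~\\
$\sum_iD_i$ & $59$ meV & $99$ meV\\
$\langle m_{ee}\rangle$ & $1.5$--$3.7$ meV & $18$--$48$ meV\\\hline
\end{tabular}
\caption{Neutrino observables for the rounded NuFIT 6.0 values~\cite{NuFit} $\Delta m^2_{sol}=7.5\times10^{-5}$ eV$^2$, $\Delta m^2_{atm}=2.5\times10^{-3}$ eV$^2$, $s_{12}^2=0.31$ and $s_{13}^2=0.022$. The ranges come from the free Majorana phase.}
\label{tab:obs}
\end{table}

Table~\ref{tab:obs} lists the masses and the effective mass $\langle m_{ee}\rangle=|\sum_iD_iU_{ei}^2|$ for neutrinoless double beta decay. These are the familiar values for a rank-two mass matrix. They follow from having two families of $\psi$ and do not depend on Eq.~(\ref{eq:bp}). The IH range overlaps the KamLAND-Zen upper limit of $28$--$122$ meV~\cite{KZ}.

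\section{Summary and discussion}
\label{sec:sum}

We have determined the lowest loop order at which a non-invertible selection rule makes the Majorana mass of the ISS calculable. With massive singlet fields and a Higgs doublet neutral under the rule, this order is four. No fusion rule achieves it at one, two or three loops, and the $Z_3$ gauging of $Z_7$ with a dark symmetry achieves it at four.

Unlike the one-loop models of refs.~\cite{JO,OO}, the model keeps every allowed coupling and needs neither a cutoff nor a forbidden counterterm. Lepton number emerges as a softly broken accidental symmetry. The loop factor converts a multi-TeV scale into a keV Majorana mass, and $m_{D_L}$ is smaller by a further factor $m_{D_R}/M$. The cost is a larger singlet sector and an Abelian dark factor in the rule.

Theorem 1 concerns finiteness by power counting. It does not address cancellations among superficially divergent diagrams. It also leaves open models with new gauge-charged fields, unpaired chiral singlets or a nontrivial label for $H$. Finally, Eq.~(\ref{eq:bp}) is a benchmark for the neutrino sector only. The relic density and direct detection signals of the stable states require a separate study.

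\begin{thebibliography}{99}
\bibitem{MV} R.~N.~Mohapatra and J.~W.~F.~Valle, Phys. Rev. D \textbf{34}, 1642 (1986).
\bibitem{WW} D.~Wyler and L.~Wolfenstein, Nucl. Phys. B \textbf{218}, 205 (1983).
\bibitem{JO} S.~Jangid and H.~Okada, arXiv:2508.16174.
\bibitem{Ma} E.~Ma, Phys. Rev. D \textbf{80}, 013013 (2009).
\bibitem{Guo} G.~Guo, X.-G.~He and G.-N.~Li, JHEP \textbf{10}, 044 (2012), arXiv:1207.6308.
\bibitem{Mandal} S.~Mandal, N.~Rojas, R.~Srivastava and J.~W.~F.~Valle, arXiv:1907.07728.
\bibitem{Abada} A.~Abada \emph{et al.}, arXiv:2312.14105; arXiv:2607.24932.
\bibitem{KTZ} J.~Kaidi, Y.~Tachikawa and H.~Y.~Zhang, SciPost Phys. \textbf{17}, 169 (2024), arXiv:2402.00105.
\bibitem{Heckman} J.~J.~Heckman, J.~McNamara, M.~Montero, A.~Sharon, C.~Vafa and I.~Valenzuela, Phys. Rev. D \textbf{110}, 106001 (2024), arXiv:2402.00118.
\bibitem{OO} H.~Okada and H.~Otsuka, arXiv:2604.04423.
\bibitem{NOS} T.~Nomura, H.~Okada and Y.~Shigekami, arXiv:2603.15382.
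\bibitem{OW} H.~Okada and J.-J.~Wu, arXiv:2603.17587.
\bibitem{SX} M.~Suzuki and L.-X.~Xu, arXiv:2503.19964.
\bibitem{KOO} T.~Kobayashi, H.~Okada and H.~Otsuka, JHEP \textbf{12}, 111 (2025), arXiv:2505.14878.
\bibitem{SXZ} M.~Suzuki, L.-X.~Xu and H.~Y.~Zhang, arXiv:2508.14970.
\bibitem{Xu} L.-X.~Xu, arXiv:2604.09345.
\bibitem{Dong26} J.~Dong, T.~Kobayashi, S.~Miyamoto, R.~Nishida and H.~Otsuka, arXiv:2603.14836.
\bibitem{DKM} J.~Distler, C.~Kilic and S.~Mathai, arXiv:2610.34720.
\bibitem{W72} S.~Weinberg, Phys. Rev. Lett. \textbf{29}, 388 (1972).
\bibitem{GP} H.~Georgi and A.~Pais, Phys. Rev. D \textbf{10}, 539 (1974).
\bibitem{BPHZ} S.~Weinberg, Phys. Rev. \textbf{118}, 838 (1960); W.~Zimmermann, Commun. Math. Phys. \textbf{15}, 208 (1969).
\bibitem{Dong25} J.~Dong, T.~Jeric, T.~Kobayashi, R.~Nishida and H.~Otsuka, Phys. Rev. D \textbf{113}, 056028 (2026), arXiv:2507.02375.
\bibitem{RGE} M.~E.~Machacek and M.~T.~Vaughn, Nucl. Phys. B \textbf{236}, 221 (1984); M.~Luo, H.~Wang and Y.~Xiao, Phys. Rev. D \textbf{67}, 065019 (2003).
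\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B \textbf{618}, 171 (2001); A.~Ibarra and G.~G.~Ross, Phys. Lett. B \textbf{591}, 285 (2004).
\bibitem{Sym} K.~Symanzik, Commun. Math. Phys. \textbf{16}, 48 (1970).
\bibitem{NuFit} I.~Esteban \emph{et al.}, JHEP \textbf{12}, 216 (2024), arXiv:2410.05380.
\bibitem{KZ} S.~Abe \emph{et al.} (KamLAND-Zen), arXiv:2406.11438.
\end{thebibliography}

\end{document}
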